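# Eigenvector entropy and spectral compressibility at the boundary of sine kernel universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the mean entropy of the eigenvectors of a disordered matrix is determined by the number variance of its eigenvalues. For unitary matrices with independent random phases, the relation is an exact identity. For Hermitian matrices with decaying off-diagonal entries and an arbitrarily weak Cauchy potential, it holds at every energy up to a bounded error. For these models, this proves the relation $\chi+D=1$ conjectured by Bogomolny and Giraud, where $D$ is the information dimension and $\chi$ is the compressibility averaged over scales. We then treat the critical power-law band matrix with such a potential. At every coupling strength, $D$ and $\chi$ stay away from both $0$ and $1$, and sine kernel universality fails at every energy.

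## 1. Introduction and main results

A basic question of random matrix theory is how much randomness it takes to produce sine kernel correlations. Consider
$$Y_n(t)=M_n+\sqrt t\,H_n, \tag{1.1}$$
where $M_n$ is deterministic and $H_n$ is a GUE matrix with entries of variance $1/n$. Claeys, Neuschel and Venker [7] showed that, at a point of positive density and for sufficiently rigid initial data, a time slightly larger than $1/n$ suffices; see also [16]. At $t\asymp1/n$, the entries of the perturbation have variance of order $n^{-2}$. This paper is about the laws that take the place of the sine kernel on this boundary.

The boundary is reached on all scales at once if the $(x,y)$ entry has variance of order
$$(1+|x-y|)^{-2}, \tag{1.2}$$
because every block of $R$ consecutive indices then carries a perturbation of the form (1.1) with time of order $1/R$. This is the critical power-law band matrix of [20], a standard model for the critical point of an Anderson transition.

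Two quantities describe such a critical point. The first is the variance $\Sigma^2(L)$ of the number of eigenvalues in a window that contains $L$ of them on average. It is of order $\log L$ for the sine process and equals $L$ for the Poisson process. The second is the entropy of a normalized eigenvector,
$$\operatorname{Ent}(\psi)=-\sum_x|\psi(x)|^2\log|\psi(x)|^2 .$$
It is bounded for localized vectors and equals $\log n-O(1)$ for fully extended ones. At criticality one expects $\Sigma^2(L)\sim\chi L$ and $\operatorname{Ent}(\psi)\sim D\log n$, where the *compressibility* $\chi$ and the *information dimension* $D$ lie strictly between $0$ and $1$; see the review [11]. Chalker, Kravtsov and Lerner [6] proposed a relation between $\chi$ and another fractal dimension, which turned out to be accurate only for small $\chi$. On the basis of numerics and perturbation theory, Bogomolny and Giraud [3] conjectured that
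$$\chi+D=1. \tag{1.3}$$

Rigorous work has mostly concerned the two phases. Minami [19] derived Poisson statistics from localization. For one-dimensional band matrices, we refer to [26] for the extended phase, to [10, 13] for the localized phase, and to [14] for the crossover at bandwidth $\sqrt n$. Lower bounds on the localization length of power-law band matrices with large bandwidth were obtained in [12], and a hierarchical analogue of (1.2) was studied away from criticality in [22]. We are not aware of an earlier proof of (1.3), or of either of the bounds $D>0$ and $D<1$ for the profile (1.2).

We begin with unitary matrices, for which (1.3) comes from an exact identity. Let $\Omega$ be diagonal, with independent entries $\omega_x$ that are uniform on the unit circle.

**Theorem 1.1.** *Let $n\ge2$ and $U=\Omega U_0$, where $U_0$ is any $n\times n$ unitary matrix, deterministic or independent of $\Omega$. The eigenvalues $\lambda_j$ of $U$ are almost surely simple. If $\psi_j$ are the normalized eigenvectors and $\Sigma^2(L)$ is the number variance of an arc of length $2\pi L/n$, then*
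$$\frac1n\,\mathbb E\sum_j\operatorname{Ent}(\psi_j)=\frac1n\,\mathbb E\sum_{j\ne k}\log|\lambda_j-\lambda_k|=\int_0^{n/2}\frac{L(1-L/n)-\Sigma^2(L)}{(n/\pi)^2\sin^2(\pi L/n)}\,dL. \tag{1.4}$$
*Moreover $\Sigma^2(L)\le L$, and, with an absolute implied constant,*
$$\frac1n\,\mathbb E\sum_j\operatorname{Ent}(\psi_j)+\int_1^{n/2}\frac{\Sigma^2(L)}{L}\,\frac{dL}{L}=\log n+O(1). \tag{1.5}$$

*Remark 1.1.* If $\Sigma^2(L)/L\to\chi$ in the regime $1\ll L\ll n$, then (1.5) shows that $D$ exists and equals $1-\chi$. The theorem covers, for instance, the Chalker–Coddington model of the quantum Hall transition [5].

We now pass to Hermitian matrices of the form
$$Y=M+V,\qquad V=\operatorname{diag}(V_x)_{x\in\Lambda},\qquad|\Lambda|=n\ge2 . \tag{1.6}$$
The $V_x$ are independent of each other and of $M$. They have the Cauchy density $p(u)=\gamma/(\pi(u^2+\gamma^2))$, where $\gamma>0$ is fixed and may be arbitrarily small. The real or complex Hermitian matrix $M$ is subject to two conditions.

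**Assumption 1.** The entries $M_{xy}$ are independent up to symmetry. They may be deterministic.

**Assumption 2.** The set $\Lambda$ consists of points of $\mathbb R^d$ at mutual distance at least $1$, and for some $\alpha\in(0,1]$ and $\kappa<\infty$,
$$\frac1n\sum_{x,y}(1+|x-y|)^\alpha\,\mathbb E|M_{xy}|^2\le\kappa .$$

Let $n\rho(E)$ be the mean eigenvalue density of $Y$, and let $\mathcal N(I)$ count the eigenvalues in $I$. We write $\langle\,\cdot\,\rangle_E$ for the expectation given that $E$ is an eigenvalue, and $\psi$ for the corresponding eigenvector. Thus
$$\mathbb E\sum_jF(\lambda_j,\psi_j,Y)=n\int\rho(E)\,\langle F(E,\psi,Y)\rangle_E\,dE . \tag{1.7}$$
Lemma 3.1 provides a version defined for every $E$. The compressibility at energy $E$ and scale $\ell$ is
$$\chi(E,\ell)=\big\langle\mathcal N((E-\ell,E+\ell))\big\rangle_E-\mathbb E\,\mathcal N((E-\ell,E+\ell)), \tag{1.8}$$
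where the first term includes the eigenvalue at $E$. For a stationary point process, (1.8) is the derivative of $\Sigma^2(L)$ at the value of $L$ that corresponds to the length $\ell$.

We fix $E_0>0$. The constants $c,C>0$ and those implied by $O(\cdot)$ may depend on $\gamma,d,\alpha,\kappa,E_0$, but never on $n$.

**Theorem 1.2.** *Under Assumptions 1 and 2, for every $|E|\le E_0$ we have $|\chi(E,\ell)|\le C$ for all $\ell>0$, and*
$$\langle\operatorname{Ent}(\psi)\rangle_E+\int_{1/n}^1\chi(E,\ell)\,\frac{d\ell}\ell=\log n+O(1). \tag{1.9}$$

If we put
$$D_n(E)=\frac{\langle\operatorname{Ent}(\psi)\rangle_E}{\log n},\qquad \chi_n(E)=\frac1{\log n}\int_{1/n}^1\chi(E,\ell)\,\frac{d\ell}\ell ,$$
then (1.9) reads $\chi_n+D_n=1+O(1/\log n)$. After averaging in the energy, the number variance itself appears.

**Corollary 1.1.** *For every compactly supported Lipschitz function $f$, with an implied constant that also depends on $f$,*
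$$\frac1n\,\mathbb E\sum_jf(\lambda_j)\big(\log n-\operatorname{Ent}(\psi_j)\big)=\int_{1/n}^1\int_{\mathbb R} f(a)\,\frac{\operatorname{Var}\mathcal N([a,a+\ell])}{n\ell}\,da\,\frac{d\ell}\ell+O(1).$$

*Remark 1.2.* These results apply to the Anderson model with Cauchy potential in a box of $\mathbb Z^d$, at any disorder and any energy, including a mobility edge. No information about the phase is required. They also give a counterpart to Minami's theorem. For $f\ge0$, the left-hand side of Corollary 1.1 is bounded if and only if the $f$-averaged number variance satisfies $\int_1^n\Sigma^2(L)L^{-2}dL=O(1)$. So fully extended eigenvectors force a rigid spectrum, and conversely.

*Remark 1.3.* The average over scales cannot be omitted from (1.3) in general. Take (1.1) with a random diagonal $M_n$ and $t=n^{\delta-1}$, $0<\delta<1$. The local limit is the sine process, while the eigenvectors occupy only about $n^\delta$ sites [16, 23].

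The local limit nevertheless controls the coarse shape of the eigenvectors. For $B\subset\Lambda$ we write $\psi[B]=\sum_{x\in B}|\psi(x)|^2$.

**Theorem 1.3.** *Under Assumptions 1 and 2, let $|E|\le E_0$ and $1\le L\le\sqrt n$. For every deterministic partition $\mathcal B$ of $\Lambda$ into sets with at least $n/L$ elements,*
$$\int_{1/n}^{L/n}\chi(E,\ell)\,\frac{d\ell}\ell\ \ge\ \Big\langle\sum_{B\in\mathcal B}\psi[B]\log\frac{\psi[B]}{|B|/n}\Big\rangle_E-C .$$

Our last theorem shows that the profile (1.2) is critical at every coupling strength.

**Theorem 1.4.** *Let $\Lambda=\{1,\dots,n\}$, and let $M$ be real symmetric with independent Gaussian entries such that*
$$\frac{b_1}{(1+|x-y|)^2}\le\operatorname{Var}M_{xy}\le\mathbb EM_{xy}^2\le\frac{b_2}{(1+|x-y|)^2} \tag{1.10}$$
*for some $0<b_1\le b_2$. There are $c,C>0$, depending only on $b_1,b_2,\gamma,E_0$, such that the following holds for the matrix (1.6) and every $|E|\le E_0$.*

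*(i) For $n\ge C$,*
$$c\le D_n(E)\le1-c\qquad\text{and}\qquad c\le\chi_n(E)\le1-c .$$

*(ii) For $1\le L\le\sqrt n$,*
$$\int_{1/n}^{L/n}\chi(E,\ell)\,\frac{d\ell}\ell\ge c\log L-C .$$

*(iii) No subsequence of the point processes $\sum_j\delta_{n(\lambda_j-E)}$ converges in law to the sine process of the GOE or of the GUE, with any intensity.*

*Remark 1.4.* We do not prove that $D_n(E)$ converges, and we do not identify the local limit. The Hermitian results require $\gamma>0$, so they do not cover a purely Gaussian diagonal. The bound $D_n\le1-c$ uses that $M$ is real.

The proofs start from the identity that expresses $|\psi_j(v)|^2$ through the eigenvalues of the matrix and of a minor (see [9]); Thouless [25] used an off-diagonal version in one dimension. We take its logarithm, weight it by $|\psi_j(v)|^2$, and apply spectral averaging [21]. In the unitary case the minor then disappears. In the Hermitian case it leaves a covariance. We bound this covariance with Lloyd's observation [18] that averaging over $V_x$ turns $x$ into an absorbing site, and we regard such sites as leads, as in mesoscopic physics [4].

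For Theorem 1.4 we split the entropy into contributions from successive scales, a device familiar from fractal geometry [15]. A resonance argument in the spirit of Levitov [17] shows that each scale contributes a positive amount. A comparison with an electrical network shows that no scale contributes the maximal amount.

Theorems 1.1 to 1.4 are proved in Sections 2 to 5. Appendix A contains a known weak-type estimate needed in Section 5.

## 2. Proof of Theorem 1.1

Let $\mu_v$ be the spectral measure of $U$ in the coordinate vector $e_v$. Let $U^{(v)}$ be the minor obtained by deleting row and column $v$; it does not depend on $\omega_v$. For $k\ge1$, the entry $(U^k)_{vv}$ is a polynomial in $\omega_v$ without constant term. Hence
$$\text{the average of }\mu_v\text{ over }\omega_v\text{ is the uniform measure on the circle.} \tag{2.1}$$
A multiple eigenvalue of $U$ has an eigenvector vanishing at $v$, so it is an eigenvalue of $U^{(v)}$. By (2.1), $\mu_v$ almost surely gives no mass to the eigenvalues of $U^{(v)}$. As this holds for every $v$, the spectrum is almost surely simple.

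Taking the residue at $\lambda_j$ in $((z-U)^{-1})_{vv}=\det(z-U^{(v)})/\det(z-U)$ gives
$$|\psi_j(v)|^2\prod_{k\ne j}|\lambda_j-\lambda_k|=|\det(\lambda_j-U^{(v)})| .$$
We take logarithms, multiply by $|\psi_j(v)|^2$, and sum over $j$ and $v$:
$$\sum_{j\ne k}\log|\lambda_j-\lambda_k|-\sum_j\operatorname{Ent}(\psi_j)=\sum_v\int\log|\det(\lambda-U^{(v)})|\,d\mu_v(\lambda).$$
The eigenvalues of $U^{(v)}$ lie in the closed unit disc, and $\int_0^{2\pi}\log|e^{i\theta}-w|\,d\theta=0$ for $|w|\le1$. By (2.1), each term on the right is integrable and has mean zero. This proves the first equality in (1.4).

Let $\mathcal N$ count the eigenvalues in an arc $I$ of length $\theta=2\pi L/n\le\pi$, so that $\mathbb E\mathcal N=L$. Let $\delta_{jk}\in(0,\pi]$ be the angular distance between $\lambda_j$ and $\lambda_k$. The law of the spectrum is rotation invariant, so we may average over the position of $I$. This yields
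$$L(1-L/n)-\Sigma^2(L)=\mathbb E\sum_{j\ne k}\Big(\frac{\theta^2}{4\pi^2}-\frac{(\theta-\delta_{jk})_+}{2\pi}\Big).$$
The second equality in (1.4) now follows from
$$\frac\pi2\int_0^\pi\Big(\frac{\theta^2}{4\pi^2}-\frac{(\theta-\delta)_+}{2\pi}\Big)\frac{d\theta}{\sin^2(\theta/2)}=\log\big(2\sin(\delta/2)\big).$$
To check this formula, note that both sides have the same second derivative in $\delta$, and that both have value $\log2$ and derivative $0$ at $\delta=\pi$.

Finally we use an argument from [8]. Let $\mathcal N_v$ be the number of eigenvalues in $I$ after $\omega_v$ has been replaced by an independent copy. Interlacing gives $\mathcal N-1\le\mathcal N_v$, so by (2.1),
$$0\le\mathbb E\,\mathcal N(\mathcal N-1)\le\sum_v\mathbb E[\mu_v(I)\mathcal N_v]=L^2 .$$
Thus $L-L^2\le\Sigma^2(L)\le L$. The range $L\le1$ therefore contributes $O(1)$ to (1.4). On $[1,n/2]$ we have $(\pi/n)^2\sin^{-2}(\pi L/n)=L^{-2}+O(n^{-2})$, and (1.5) follows. ∎

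## 3. Proof of Theorem 1.2

### 3.1. Auxiliary results

In this subsection and the next, $M$ is an arbitrary deterministic Hermitian matrix. We write $G(z)=(Y-z)^{-1}$, and $\|\cdot\|_2$ for the Hilbert–Schmidt norm.

If a function of the $V_x$ is bounded and holomorphic when all $\operatorname{Im}V_x<0$, its mean is its value at $V=-i\gamma$, by the Poisson formula. In particular $\mathbb EG(z)=(M-z-i\gamma)^{-1}$ for $\operatorname{Im}z>0$, so that
$$\mathbb E\operatorname{Tr}g(Y)=\operatorname{Tr}(g*p)(M),\qquad n\rho(E)=\operatorname{Tr}p(M-E). \tag{3.1}$$
By Jensen's inequality,
$$\frac{\gamma}{\pi(\gamma^2+\|(M-E)e_v\|^2)}\le p(M-E)_{vv}\le\frac1{\pi\gamma}. \tag{3.2}$$

Let $Y^{(v)}$ be the minor of $Y$ without $v$, and let $w_v$ be the column $Me_v$ without its diagonal entry. The Schur complement formula reads
$$\frac1{G_{vv}(z)}=\frac{\det(Y-z)}{\det(Y^{(v)}-z)}=V_v-\zeta_v(z),\qquad \zeta_v(z)=z-M_{vv}+w_v^*(Y^{(v)}-z)^{-1}w_v . \tag{3.3}$$
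For real $E$, the real number $a_v=\zeta_v(E)$ is almost surely defined. Let $\widehat Y_v$ be the matrix $Y$ with $V_v$ replaced by $a_v$. It has the simple eigenvalue $E$, with eigenvector proportional to $(1,-(Y^{(v)}-E)^{-1}w_v)$.

**Lemma 3.1.** *There is a version of $\langle\cdot\rangle_E$ such that, for every $E$, every $v$ and every $F\ge0$,*
$$n\rho(E)\,\big\langle|\psi(v)|^2F(Y)\big\rangle_E=\mathbb E\big[p(a_v)F(\widehat Y_v)\big]. \tag{3.4}$$
*If $F$ is a continuous function of $(|\psi(x)|^2)_x$, then $\langle F\rangle_E$ is continuous in $E$. For every interval $I$, every $E\in I$ and every $k\ge1$,*
$$\rho(E)\langle\mathcal N(I)-1\rangle_E\le\frac{n|I|}{(\pi\gamma)^2},\qquad \mathbb E\prod_{j=0}^{k-1}(\mathcal N(I)-j)\le\Big(\frac{n|I|}{\pi\gamma}\Big)^k. \tag{3.5}$$

*Proof.* A simple eigenvalue $\lambda$ is a smooth function of $V$ with gradient $(|\psi(x)|^2)_x$. Consider the hypersurface on which $E$ is a simple eigenvalue. We define $n\rho(E)\langle\cdot\rangle_E$ as the surface integral over it with weight $|\nabla\lambda|^{-1}\prod_xp(V_x)$. Then (1.7) is the coarea formula.

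The part of the hypersurface where $\psi(v)\ne0$ is the graph $V_v=a_v$. The projection along $V_v$ has Jacobian $|\psi(v)|^2/|\nabla\lambda|$, which gives (3.4). Continuity follows by summing (3.4) over $v$ and using dominated convergence.

By interlacing, $\mathcal N(I)-1$ is at most the number of eigenvalues of $Y^{(v)}$ in $I$. Together with (3.4), (3.1) and $p\le1/(\pi\gamma)$, this gives the first bound in (3.5). The second follows in the same way by induction on $k$, after integration over $E\in I$. ∎

The bounds (3.5) are the estimates of Wegner and Minami type [8, 19].

Next we fix $E$ and make the sites of a set $A\subset\Lambda$ absorbing. With $P_A$ the coordinate projection, put
$$G^A=(M-E+VP_{\Lambda\setminus A}-i\gamma P_A)^{-1},\qquad S^A=1+2i\gamma\,G^A_{AA}.$$
Subscripts denote blocks. The inverse exists almost surely, because the determinant is a polynomial in $V$ that does not vanish at $V=-i\gamma$. Note that $G^\emptyset=G(E)$ and that $G^\Lambda$ is deterministic. The numbers
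$$\omega_x=\frac{V_x-i\gamma}{V_x+i\gamma}$$
are independent and uniform on the circle. We write $\Omega_B=\operatorname{diag}(\omega_x)_{x\in B}$.

**Lemma 3.2.** *The matrix $S^A$ is unitary, and it is symmetric if $M$ is real. For $B\subset A$ and $X\subset\Lambda$,*
$$G^{A\setminus B}_{XB}=G^A_{XB}(S^A_{BB}-\Omega_B)^{-1}(1-\Omega_B),\qquad G^{A\setminus B}_{BX}=(1-\Omega_B)(S^A_{BB}-\Omega_B)^{-1}G^A_{BX}. \tag{3.6}$$
*For $x\in A$ and $y,z\in A\setminus\{x\}$,*
$$S^{A\setminus\{x\}}_{yz}=S^A_{yz}+\frac{S^A_{yx}S^A_{xz}}{\omega_x-S^A_{xx}}, \tag{3.7}$$
*and the last term has mean zero with respect to $\omega_x$. Finally, for every $f:\Lambda\to\mathbb C$,*
$$\sum_{x,y}|S^\Lambda_{xy}|^2|f(x)-f(y)|^2\le\frac4{\gamma^2}\sum_{x,y}|M_{xy}|^2|f(x)-f(y)|^2. \tag{3.8}$$

*Proof.* Unitarity follows from $G^A-(G^A)^*=2i\gamma(G^A)^*P_AG^A$, and symmetry is clear. On $B$ we have $V+i\gamma=2i\gamma(1-\Omega_B)^{-1}=:T$. The resolvent identity gives
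$$G^A-G^{A\setminus B}=G^{A\setminus B}P_BTP_BG^A=G^AP_BTP_BG^{A\setminus B}.$$
Moreover $1+TG^A_{BB}=(1-\Omega_B)^{-1}(S^A_{BB}-\Omega_B)$, and similarly in the opposite order. This gives (3.6), and substituting (3.6) back gives (3.7).

If $|S^A_{xx}|<1$, the last term in (3.7) is a series in negative powers of $\omega_x$. If $|S^A_{xx}|=1$, it vanishes by unitarity. Inequality (3.8) follows from $[f,G^\Lambda]=-G^\Lambda[f,M]G^\Lambda$ and $\|G^\Lambda\|\le1/\gamma$. ∎

We measure the spread of $S^\Lambda$ around $v$ by
$$\kappa_v=\sum_y|v-y|^\alpha\big(|S^\Lambda_{vy}|^2+|S^\Lambda_{yv}|^2\big).$$
Since $|x-y|^\alpha$ is a constant multiple of $\int_{\mathbb R^d}|e^{ik\cdot x}-e^{ik\cdot y}|^2|k|^{-d-\alpha}dk$, inequality (3.8) implies
$$\sum_v\kappa_v\le\frac8{\gamma^2}\sum_{x,y}|x-y|^\alpha|M_{xy}|^2. \tag{3.9}$$

### 3.2. Estimation of the covariance

The next lemma is the main estimate. A function $\Phi$ as in its statement may fluctuate on the scale $\sqrt n$, yet its covariance with the weight in (3.4) stays bounded. We fix $q=1+\alpha/(2d)$ and let $q'$ be the conjugate exponent.

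**Lemma 3.3.** *Let $\Phi$ be an integrable real function of $(V_x)_{x\ne v}$. Suppose that for each $x$, and for all values of the other variables, $\Phi$ is within $K$ of a constant in $L^{q'}(p(V_x)dV_x)$. Then*
$$|\operatorname{Cov}(p(a_v),\Phi)|\le CK(1+\kappa_v).$$

*Proof.* By (3.3), $G^{\{v\}}_{vv}=-1/(a_v+i\gamma)$. Hence $p(a_v)=(1-\operatorname{Re}S^{\{v\}}_{vv})/(2\pi\gamma)$, and it suffices to bound $\operatorname{Cov}(S^{\{v\}}_{vv},\Phi)$. We reveal the variables one by one in a suitable order.

List the sites as $x_1=v,x_2,\dots,x_n$ by increasing distance from $v$. Then $|x_j-v|\ge cj^{1/d}$ for $j\ge2$. For $v,x\in A$ put
$$c_A(x)=\mathbb E\big(|S^A_{vx}|^2+|S^A_{xv}|^2\big).$$
Unitarity gives $\sum_{x\in A}c_A(x)=2$. By (3.7), $\mathbb ES^A_{yz}=S^\Lambda_{yz}$, and therefore $c_A(x)\ge c_\Lambda(x)$. If $A$ contains $x_1,\dots,x_h$, it follows that
$$\sum_{x\in A\setminus\{x_1,\dots,x_h\}}c_A(x)\le2-\sum_{j\le h}c_\Lambda(x_j)=\sum_{j>h}c_\Lambda(x_j)\le C\kappa_vh^{-\alpha/d}. \tag{3.10}$$

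We construct deterministic sets $\Lambda=A_n\supset\dots\supset A_1=\{v\}$ such that $|A_k|=k$ and $A_k$ contains $x_1,\dots,x_{\lfloor k/2\rfloor}$. Given $A_k$ with $k\ge2$, at least $k/2$ of its points are not among $x_1,\dots,x_{\lfloor k/2\rfloor}$. By (3.10), one of them, say $y_k$, satisfies
$$c_{A_k}(y_k)\le C\kappa_vk^{-1-\alpha/d}.$$
We set $A_{k-1}=A_k\setminus\{y_k\}$.

Reveal $V_{y_n},V_{y_{n-1}},\dots,V_{y_2}$ in this order. By (3.7), $S^{A_k}_{vv}$ is a martingale. Its increment $\xi_k$ at $y=y_k$ satisfies $|\xi_k|\le2$ and, conditionally on the past,
$$\mathbb P(|\xi_k|>s)\le\frac{C\,|S^{A_k}_{vy}S^{A_k}_{yv}|}s .$$
As $q>1$, integration over $0<s\le 2$ gives $\mathbb E|\xi_k|^q\le Cc_{A_k}(y_k)$. The martingale increments of $\Phi$ have $L^{q'}$ norm at most $2K$. Orthogonality of the increments and Hölder's inequality now yield
$$|\operatorname{Cov}(S^{\{v\}}_{vv},\Phi)|\le CK\sum_{k\ge2}\big(\kappa_vk^{-1-\alpha/d}\big)^{1/q}\le CK\kappa_v^{1/q},$$
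because $q<1+\alpha/d$. ∎

### 3.3. Asymptotics of the entropy

From now on $M$ satisfies Assumptions 1 and 2. Lemma 3.1 remains valid after averaging over $M$. By (3.1), (3.2) and Jensen's inequality, $\rho$ is uniformly Lipschitz, and $c\le\rho(E)\le C$ for $|E|\le E_0$. We define
$$\Delta_E(g)=\langle\operatorname{Tr}g(Y)\rangle_E-\mathbb E\operatorname{Tr}g(Y),$$
and we let $\|g\|_{BV}$ be the sum of the supremum norm and the total variation of $g$.

**Proposition 3.1.** *For $|E|\le E_0$ we have $|\Delta_E(g)|\le C\|g\|_{BV}$. Moreover, uniformly in $0<\eta\le1$,*
$$\int_\eta^1\chi(E,\ell)\,\frac{d\ell}\ell=\Big\langle\sum_v|\psi(v)|^2\log|G_{vv}(E+i\eta)|\Big\rangle_E+O(1). \tag{3.11}$$

*Proof.* We treat two kinds of test function together: those with $\|g\|_{BV}\le1$, and $g_\eta(\lambda)=\log|\lambda-E-i\eta|$.

First let $M$ be deterministic, and put $\partial_vg(Y)=\operatorname{Tr}g(Y)-\operatorname{Tr}g(Y^{(v)})$. The matrices $Y$ and $\widehat Y_v$ have the same minor $Y^{(v)}$. Summing (3.4) over $v$ therefore gives
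$$n\rho(E)\Delta_E(g)=\sum_v\mathbb E\big[p(a_v)\,\partial_vg(\widehat Y_v)\big]-\sum_v\mathbb E\,p(a_v)\;\mathbb E\,\partial_vg(Y)+\sum_v\operatorname{Cov}\big(p(a_v),\operatorname{Tr}g(Y^{(v)})\big). \tag{3.12}$$
Let $\mathcal R=\sum_v(1+\kappa_v+\|Me_v\|^2)$.

If $\|g\|_{BV}\le1$, interlacing shows that $|\partial_vg|\le1$, and that $\operatorname{Tr}g(Y^{(v)})$ changes by at most $1$ when one $V_x$ is changed. By Lemma 3.3, the right-hand side of (3.12) is $O(\mathcal R)$.

Now let $g=g_\eta$ and $z=E+i\eta$. By (3.3), $\partial_vg_\eta(Y)=-\log|G_{vv}(z)|$. Hence the first sum in (3.12) equals
$$-n\rho(E)\Big\langle\sum_v|\psi(v)|^2\log|G_{vv}(z)|\Big\rangle_E .$$
Applying (3.1) to $Y$ and $Y^{(v)}$ gives $\mathbb E\,\partial_vg_\eta(Y)=-\log|((M-z-i\gamma)^{-1})_{vv}|$. The modulus here is at most $1/\gamma$, and it is bounded below by (3.2) with $\gamma+\eta$ in place of $\gamma$. So the second sum is $O(\mathcal R)$.

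For the third sum, note that as a function of a single $V_x$,
$$\operatorname{Tr}g_\eta(Y^{(v)})=\text{const}+\log\frac{|V_x-\zeta|}{|\zeta+i\gamma|}$$
for some $\zeta$ with $\operatorname{Im}\zeta>0$. The ratio is at most $1+|V_x|/\gamma$. It is smaller than $\varepsilon$ with probability at most $C\varepsilon$, uniformly in $\zeta$. Thus Lemma 3.3 applies with $K\le C$, and the third sum is $O(\mathcal R)$ too.

Let $M$ now be random. By (3.9) and Assumption 2, $\mathbb E\mathcal R\le Cn$. By (3.1), $n\rho(E)\Delta_E(g)$ is the mean of its value conditional on $M$, plus
$$\operatorname{Cov}\big(\operatorname{Tr}p(M-E),\ \operatorname{Tr}(g*p)(M)\big).$$
Both $p$ and $g*p$ have bounded Lipschitz constants. For Lipschitz $h$, changing one entry of $M$ and its conjugate by $\delta$ changes $\operatorname{Tr}h(M)$ by at most $2|\delta|\operatorname{Lip}(h)$. The Efron–Stein inequality and Assumption 1 then bound both variances, and hence the covariance, by $Cn$.

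Dividing by $n\rho(E)$, we obtain the first claim, together with
$$\Delta_E(g_\eta)=-\Big\langle\sum_v|\psi(v)|^2\log|G_{vv}(E+i\eta)|\Big\rangle_E+O(1). \tag{3.13}$$
For $\eta=1$ the right-hand side is $O(1)$. Indeed, $1\le|a_v-\zeta_v(E+i)|\le|a_v|+C(1+\|Me_v\|^2)$, and $p(a)\log(1+|a|)$ is bounded.

The left-hand side of (3.11) equals $\Delta_E(h)$ for
$$h(\lambda)=\log\max(|\lambda-E|,1)-\log\max(|\lambda-E|,\eta).$$
By scaling, $\log\max(|\lambda-E|,\eta)-g_\eta(\lambda)$ has a finite $BV$ norm that does not depend on $\eta$. Hence $\Delta_E(h)=\Delta_E(g_1)-\Delta_E(g_\eta)+O(1)$, and (3.11) follows from (3.13). ∎

*Proof of Theorem 1.2.* The bound $|\chi|\le C$ is the first claim of Proposition 3.1 for an indicator function. Subtracting (3.11) from $\log(1/\eta)$ gives
$$\int_\eta^1(1-\chi(E,\ell))\,\frac{d\ell}\ell=-\Big\langle\sum_v|\psi(v)|^2\log\big(\eta|G_{vv}(E+i\eta)|\big)\Big\rangle_E+O(1).$$
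When $E$ is a simple eigenvalue, $\eta|G_{vv}(E+i\eta)|$ lies between $|\psi(v)|^2$ and $1$, and it tends to $|\psi(v)|^2$ as $\eta\to0$. By dominated convergence, the first term on the right tends to $\langle\operatorname{Ent}(\psi)\rangle_E$. By (3.5) we have $|1-\chi(E,\ell)|\le Cn\ell$, so the range $\ell<1/n$ contributes $O(1)$ on the left. This proves (1.9). ∎

*Proof of Corollary 1.1.* By (1.7), $\operatorname{Var}\mathcal N(I)=n\int_I\rho(E)\Delta_E(1_I)\,dE$. The double integral in the corollary thus equals
$$\int\rho(E)\int_{1/n}^1\int_{E-\ell}^Ef(a)\,\Delta_E(1_{[a,a+\ell]})\,da\,\frac{d\ell}{\ell^2}\,dE .$$
Since $\Delta_E(1_{[a,a+\ell]})=O(1)$, replacing $f(a)$ by $f(E)$ costs $O(1)$. Next, $\int_{E-\ell}^E1_{[a,a+\ell]}(\lambda)\,da=(\ell-|\lambda-E|)_+$, so the inner integral becomes $f(E)\int_0^\ell\chi(E,s)\,ds$. As $\chi$ is bounded,
$$\int_{1/n}^1\int_0^\ell\chi(E,s)\,ds\,\frac{d\ell}{\ell^2}=\int_{1/n}^1\chi(E,s)\,\frac{ds}s+O(1).$$
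It remains to apply (1.9). ∎

## 4. Proof of Theorem 1.3

We first record that small shifts of the potential have little effect on its law. A direct computation gives $\int p(w+s)^2p(w)^{-1}dw=1+s^2/(2\gamma^2)$. Consequently, shifting $k$ of the variables $V_x$ by $s$ changes their law by a density $\mathcal L$ with
$$\mathbb E\mathcal L^2\le\exp\big(ks^2/(2\gamma^2)\big). \tag{4.1}$$

**Lemma 4.1.** *For $|E|\le E_0$, $0<\eta\le n^{-1/2}$ and $G=G(E+i\eta)$,*
$$\Big\langle\sum_v|\psi(v)|^2\log\frac{|G_{vv}|}{\operatorname{Im}G_{vv}}\Big\rangle_E\le C .$$

*Proof.* Fix $v$, and for real $u$ put
$$Z(u)=\log\frac{|\zeta_v(u)-\zeta_v(u+i\eta)|}{\operatorname{Im}\zeta_v(u+i\eta)}\ge0 .$$
By (3.3) and (3.4), it suffices to show that $\mathbb EZ(E)\le C$.

Let $\zeta=\zeta_v(E+i\eta)$. The rational function $\zeta_v$ maps the upper half plane into itself and is real on the real line. For $|u-E|\le\eta$, the Schwarz–Pick lemma places $\zeta_v(u+i\eta)$ within bounded hyperbolic distance of $\zeta$. Hence
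$$Z(u)\le C+\log\big(1+|\zeta_v(u)-\zeta|/\operatorname{Im}\zeta\big).$$
If $u$ has the Cauchy law with centre $E$ and width $\eta$, then $\zeta_v(u)$ has the Cauchy law with centre $\operatorname{Re}\zeta$ and width $\operatorname{Im}\zeta$. This is the Poisson formula for $e^{i\theta\zeta_v}$, $\theta>0$ (cf. [2]). It follows that $\eta^{-1}\int_E^{E+\eta}Z(u)^2du\le C$ for every realization.

Passing from $E$ to $u$ amounts to shifting all $V_x$ by $E-u$. Since $n\eta^2\le1$, inequality (4.1) and the Cauchy–Schwarz inequality give $(\mathbb EZ(E))^2\le C\,\mathbb EZ(u)^2$ for $|u-E|\le\eta$. Averaging over $u$ completes the proof. ∎

*Proof of Theorem 1.3.* Let $\eta=L/n$ and $G=G(E+i\eta)$. Combining (1.9), (3.11) and Lemma 4.1, we find
$$\int_{1/n}^{\eta}\chi(E,\ell)\,\frac{d\ell}\ell\ge\Big\langle\sum_v|\psi(v)|^2\log\frac{n|\psi(v)|^2}{\operatorname{Im}G_{vv}}\Big\rangle_E-C .$$
Put $T_B=|B|^{-1}\sum_{x\in B}\operatorname{Im}G_{xx}$. By the log-sum inequality on each $B$, followed by Jensen's inequality, the average on the right is at least
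$$\Big\langle\sum_B\psi[B]\log\frac{\psi[B]}{|B|/n}\Big\rangle_E-\log\Big\langle\sum_B\psi[B]\,T_B\Big\rangle_E .$$
The resolvents of $\widehat Y_v$ and $Y$ differ by a matrix of rank at most one and norm at most $2/\eta$. Since $|B|\eta\ge1$, this gives $T_B(\widehat Y_v)\le T_B(Y)+2$. Also $\mathbb ET_B(Y)\le1/\gamma$. By (3.4), $\langle|\psi(v)|^2T_B\rangle_E\le C/n$ for every $v$, so the last logarithm is bounded above. ∎

## 5. Proof of Theorem 1.4

Condition (1.10) implies Assumption 2 with $d=1$ and $\alpha=1/2$. In this section constants may depend on $b_1$ and $b_2$.

For an integer $m\ge2$ and $m^k\le n$, let $\mathcal B_k$ be the partition of $\Lambda$ by the intervals $(jn/m^k,(j+1)n/m^k]$. If $m^{k+1}\le n$, each $P\in\mathcal B_k$ is the union of $m$ sets of $\mathcal B_{k+1}$, which we call its children. Their sizes lie in $[R,2R]$, where $R=\lfloor n/m^{k+1}\rfloor$.

### 5.1. Auxiliary results

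For $f:\Lambda\to\mathbb R$ let
$$\mathcal E(f)=\sum_{x,y}\mathbb EM_{xy}^2\,(f(x)-f(y))^2 .$$
The first lemma bounds a mean quantum conductance by a classical one.

**Lemma 5.1.** *Let $B,B'$ be disjoint and nonempty, and let $f=1$ on $B$ and $f=0$ on $B'$. Then*
$$\mathbb E\big\|S^{B\cup B'}_{B'B}\big\|_2^2\le2\gamma^{-2}\mathcal E(f).$$

*Proof.* Put $\mathcal D_A=\sum_{y,z\in A}|S^A_{yz}|^2(f(y)-f(z))^2$. Fix $x\in A$. Since $S^A$ is symmetric and unitary, the weights $c_y=|S^A_{yx}|^2=|S^A_{xy}|^2$, $y\ne x$, have sum $\sigma=1-|S^A_{xx}|^2$.

If $\sigma=0$, then $\mathcal D_{A\setminus\{x\}}=\mathcal D_A$. Otherwise (3.7) gives
$$\mathbb E_{\omega_x}|S^{A\setminus\{x\}}_{yz}|^2=|S^A_{yz}|^2+c_yc_z/\sigma .$$
With $\bar f=\sigma^{-1}\sum_yc_yf(y)$, we have
$$\sum_{y,z}\frac{c_yc_z}\sigma(f(y)-f(z))^2=2\sum_yc_y(f(y)-\bar f)^2\le2\sum_yc_y(f(y)-f(x))^2 .$$
The right-hand side is the contribution of $x$ to $\mathcal D_A$. Hence $\mathbb E\mathcal D_{A\setminus\{x\}}\le\mathbb E\mathcal D_A$.

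Removing the sites outside $B\cup B'$ one at a time, we get $\mathbb E\mathcal D_{B\cup B'}\le\mathbb E\mathcal D_\Lambda$. Since $\mathcal D_{B\cup B'}=2\|S^{B\cup B'}_{B'B}\|_2^2$, the claim follows from (3.8). ∎

If the conductance between two sets is small, an eigenvector rarely has comparable densities on both.

**Lemma 5.2.** *In the situation of Lemma 5.1, for $|E|\le E_0$,*
$$n\Big\langle\min\Big(\frac{\psi[B]}{|B|},\frac{\psi[B']}{|B'|}\Big)\Big\rangle_E\le C\,\mathcal E(f)^{1/4}.$$

*Proof.* For real $E$ put
$$Q(E)=\min\Big(\frac{\|G(E)_{BB}\|_2}{|B|},\ \frac{\|G(E)_{B'B}\|_2}{\sqrt{|B||B'|}}\Big).$$
Apply the first formula of (3.6) with $A=B$, and then Lemma A.1. Conditionally on everything except $\Omega_B$, we get
$$\mathbb P\big(\|G(E)_{XB}\|_2>s\big)\le C\|G^B_{XB}\|_2\sqrt{|B|}\,/s$$
for each $X\subset\Lambda$. We take $X=B$ and $X=B'$. Since $\|G^B_{BB}\|_2\le\sqrt{|B|}/\gamma$, it follows that
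$$\mathbb P(Q(E)>s)\le\frac Cs\,\mathbb E\min(1,W),\qquad W=\|G^B_{B'B}\|_2/\sqrt{|B'|}.$$

Next apply the second formula of (3.6), removing $B'$ from $B\cup B'$, and again Lemma A.1. Conditionally on $S^{B\cup B'}$, we get $\mathbb P(W>s)\le C\|S^{B\cup B'}_{B'B}\|_2/s$. By Lemma 5.1,
$$\mathbb E\min(1,W)\le\mathbb EW^{1/2}\le C\,\mathbb E\big\|S^{B\cup B'}_{B'B}\big\|_2^{1/2}\le C\mathcal E(f)^{1/4}.$$

The spectrum of $Y$ is almost surely simple by (3.5). Near an eigenvalue $\lambda_j$ we therefore have $Q(E)=q_j/|E-\lambda_j|+O(1)$, where
$$q_j=\min\Big(\frac{\psi_j[B]}{|B|},\sqrt{\frac{\psi_j[B]\,\psi_j[B']}{|B||B'|}}\,\Big)\ge\min\Big(\frac{\psi_j[B]}{|B|},\frac{\psi_j[B']}{|B'|}\Big).$$
For an open interval $J$, Fatou's lemma gives
$$2\,\mathbb E\sum_{\lambda_j\in J}q_j\le\liminf_{s\to\infty}\,s\int_J\mathbb P(Q(E)>s)\,dE\le C|J|\,\mathcal E(f)^{1/4}.$$
We shrink $J$ to $E$ and use (1.7) and the continuity statement of Lemma 3.1. ∎

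The third lemma goes in the opposite direction. For $P\in\mathcal B_k$ and a vector $\psi$ with $\psi[P]>0$, put
$$h_P(\psi)=1-\sum_{B\text{ child of }P}\Big(\frac{\psi[B]}{\psi[P]}\Big)^2 .$$

**Lemma 5.3.** *If $m$ is sufficiently large, there is $c_m>0$ such that*
$$n\,\big\langle\psi[P]\,h_P(\psi)\big\rangle_E\ge c_mR$$
*whenever $m^{k+1}\le n$, $P\in\mathcal B_k$ and $|E|\le E_0$.*

*Proof.* Let $X_u$ be a Brownian motion in the real symmetric matrices indexed by $P$, with variance $u$ off the diagonal and $2u$ on it. By (1.10), for $s\le b_1/(8m^2)$ we can write
$$M=M'+R^{-1}X_s,$$
where $M'$ is independent of $X$ and still satisfies the upper bound in (1.10). The value of $s$ will be fixed in Step 2. Let $G'=(M'+V-E)^{-1}$.

*Step 1: two children are resonant.* For a child $B$, the Schur complement $(G'_{BB})^{-1}$ is the sum of $\operatorname{diag}(V_x)_{x\in B}$ and an independent symmetric matrix. So Section 3.1 applies to it. By (3.1) and the martingale property (3.7), its mean eigenvalue density at $u$ is
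$$\frac1\pi\,\mathbb E\operatorname{Im}\operatorname{Tr}P_B(M'-E-uP_B-i\gamma)^{-1}.$$
For $|u|\le1$ this is at least $c|B|$, by (3.2).

The number of its eigenvalues in $[-1/R,1/R]$ thus has mean at least $c$, and by (3.5) its second moment is at most $C$. Hence $\mathbb P(\|G'_{BB}\|\ge R)\ge c_0$, where $c_0>0$ does not depend on $m$ or $s$. We take $m\ge2/c_0$. The expected number of children with $\|G'_{BB}\|\ge R$ is then at least $2$, so with probability at least $1/m$ there are two such children. From here on, constants may depend on $m$.

Put $K_0=G'_{PP}/R$. The mean eigenvalue density of $K_0^{-1}$ is at most $2m/(\pi\gamma)$. So $K_0^{-1}$ has no eigenvalue in $[-\varepsilon,\varepsilon]$, except with probability $C\varepsilon$, and its other eigenvalues contribute at most $C/\varepsilon$ to $\|K_0\|_2^2$ in expectation.

Given $M'$, the variable $\operatorname{Tr}K_0$ has a Cauchy law whose centre and width are at most $2m/\gamma$ in modulus. This follows from the Poisson formula for $e^{i\theta\operatorname{Tr}K_0}$, $\theta>0$.

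Consequently there is $C_1$, independent of $s$, such that the following event $\mathcal A$ has probability at least $1/(2m)$:

- $\|K_0\|_2+|\operatorname{Tr}K_0|\le C_1$;
- there are real unit vectors $\varphi,\varphi'$, supported on different children, with $\|K_0\varphi\|\ge1$ and $\|K_0\varphi'\|\ge1$.

*Step 2: the perturbation couples the two children.* We condition on $M'$ and $V$, and assume that $\mathcal A$ occurs. Let $K_u=(K_0^{-1}+X_u)^{-1}$, so that $K_s=G(E)_{PP}/R$. Let $\tau$ be the first time at which $\|K_u\|_2+|\operatorname{Tr}K_u|=2C_1$. Up to time $\tau$, Itô's formula gives
$$dK=-K\,dX\,K+(K^3+K^2\operatorname{Tr}K)\,du .$$
For fixed matrices $T,T'$ we have
$$\mathbb E\|TX_uT'\|_2^2\le2u\|T\|_2^2\|T'\|_2^2,\qquad\mathbb E(\operatorname{Tr}TX_u)^2\le2u\|T\|_2^2 .$$
So up to $\tau$, the drift and the quadratic variation rate of $(K,\operatorname{Tr}K)$ are bounded in terms of $C_1$ alone, whatever the dimension. It follows that $\mathbb P(\tau\le s)\le Cs$ and $\mathbb E\|K_{u\wedge\tau}-K_0\|_2^2\le Cu$ for $u\le s\le1$. Inserting the last bound into the equation gives
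$$\mathbb E\big\|K_{s\wedge\tau}-K_0+K_0X_{s\wedge\tau}K_0\big\|_2^2\le Cs^2 .$$
Thus $\|K_s-K_0+K_0X_sK_0\|_2\le s^{3/4}$ with probability at least $1-C\sqrt s$.

The variable $\varphi'^T(K_0-K_0X_sK_0)\varphi$ is Gaussian with variance at least $s$. Its modulus therefore exceeds $\sqrt s/2$ with probability at least $0.6$. We fix $s$ so small that $|\varphi'^TK_s\varphi|\ge\sqrt s/4$ has conditional probability at least $1/2$. This event then has probability at least $1/(4m)$.

*Step 3: an eigenvector charges both children.* Let $(\nu_j,\phi_j)$ be the normalized eigenpairs of $\Gamma=(G(E)_{PP})^{-1}$. Then
$$\varphi'^TK_s\varphi=\sum_j\frac{(\varphi'\cdot\phi_j)(\phi_j\cdot\varphi)}{R\nu_j}.$$
For $T\ge8/\sqrt s$, the terms with $R|\nu_j|>T$ contribute at most $\sqrt s/8$ in total. By (3.5), except with probability $C/T$, there are at most $T^2$ other terms, and each of them has $R|\nu_j|\ge1/T$. We fix $T$ so large that $C/T\le1/(8m)$.

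With probability at least $1/(8m)$, some $j$ then satisfies $|\nu_j|\le T/R$ and $|\varphi'\cdot\phi_j||\phi_j\cdot\varphi|\ge\sqrt s/(8T^3)$. For this $j$ we have $h_P(\phi_j)\ge s/(64T^6)$. If $\Theta(u)$ denotes the density of the measure $\mathbb E\sum_jh_P(\phi_j)\delta_{\nu_j}$, we have shown that
$$\int_{-T/R}^{T/R}\Theta(u)\,du\ge c . \tag{5.1}$$

*Step 4: return to the energy $E$.* The matrix $\Gamma$ becomes singular when $V_v$ is replaced by $a_v$, $v\in P$. Its null vector is then the restriction to $P$ of the null vector $\widehat\psi_v$ of $\widehat Y_v-E$. Applying (3.4) first to $\Gamma$ and then to $Y$, we obtain
$$\Theta(0)=\sum_{v\in P}\mathbb E\big[p(a_v)h_P(\widehat\psi_v)\big]=n\rho(E)\big\langle\psi[P]h_P(\psi)\big\rangle_E .$$
Replacing $\Gamma$ by $\Gamma-u$ amounts to shifting $V_x$ for all $x\in P$. Hence
$$\Theta(u)=\sum_{v\in P}\mathbb E\Big[p(a_v+u)\,h_P(\widehat\psi_v)\prod_{x\in P\setminus\{v\}}\frac{p(V_x+u)}{p(V_x)}\Big].$$
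For $|u|\le T/R$ we have $p(a+u)\le Cp(a)$, and by (4.1) the product has bounded second moment. As $p$ and $h_P$ are bounded, the Cauchy–Schwarz inequality gives $\Theta(u)\le C(R\,\Theta(0))^{1/2}$. Now (5.1) implies $\Theta(0)\ge cR$. ∎

### 5.2. Estimation of the entropy

**Lower bound.** Fix $m$ as in Lemma 5.3, and put
$$\mathcal H_k=-\Big\langle\sum_{B\in\mathcal B_k}\psi[B]\log\psi[B]\Big\rangle_E .$$
By the chain rule for entropy and the inequality $-\log x\ge1-x$, for $m^{k+1}\le n$ we have
$$\mathcal H_{k+1}-\mathcal H_k\ge\sum_{P\in\mathcal B_k}\big\langle\psi[P]h_P(\psi)\big\rangle_E\ge\frac{m^kc_mR}n\ge\frac{c_m}{2m}.$$
Coarsening a partition decreases the entropy. Therefore
$$\langle\operatorname{Ent}(\psi)\rangle_E\ge c\log n-C. \tag{5.2}$$

**Upper bound.** Now let $m\ge4$ be even, to be chosen below; the constants $C$ in this paragraph do not depend on it. Put
$$\mathcal I_k=\Big\langle\sum_{B\in\mathcal B_k}\psi[B]\log\frac{\psi[B]}{|B|/n}\Big\rangle_E .$$
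Let $m^{k+1}\le n$. In each $P\in\mathcal B_k$ we pair the $i$-th child with the $(i+m/2)$-th, for $i\le m/2$. For such a pair $(B,B')$, define
$$r_x=R+\operatorname{dist}(x,B),\qquad f(x)=\Big(1-\frac{\log(r_x/R)}{\log(m/2)}\Big)_+ .$$
Then $f=1$ on $B$ and $f=0$ on $B'$. If $r_x\le r_y$, we have
$$|f(x)-f(y)|\le\frac{\log(1+|x-y|/r_x)}{\log(m/2)},$$
and the left-hand side vanishes unless $r_x\le mR/2$. By (1.10),
$$\mathcal E(f)\le\frac C{\log^2m}\sum_{x:\,r_x\le mR/2}\ \sum_{j\ge1}\frac{\log^2(1+j/r_x)}{j^2}\le\frac C{\log^2m}\sum_{x:\,r_x\le mR/2}\frac1{r_x}\le\frac C{\log m}.$$

Write $d_B=\psi[B]/|B|$, and let $\delta_P=\sum_B|B|\,|d_B-d_P|$, where the sum runs over the children of $P$. Each pair satisfies
$$d_P\le\min(d_B,d_{B'})+|d_B-d_P|+|d_{B'}-d_P| .$$
We multiply by $R$, sum over all pairs in all $P$, and average. There are at most $n/R$ pairs, and $mR\,d_P/2\ge\psi[P]/4$. Lemma 5.2 thus gives
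$$\frac14\le\frac C{(\log m)^{1/4}}+\Big\langle\sum_P\delta_P\Big\rangle_E .$$
We fix $m$ so large that the last average is at least $1/8$. The chain rule for relative entropy, Pinsker's inequality and the Cauchy–Schwarz inequality yield
$$\mathcal I_{k+1}-\mathcal I_k\ge\frac12\Big\langle\sum_P\frac{\delta_P^2}{\psi[P]}\Big\rangle_E\ge\frac1{128}.$$
Coarsening also decreases relative entropy, so
$$\log n-\langle\operatorname{Ent}(\psi)\rangle_E\ge\mathcal I_k\ge\frac k{128}\qquad\text{whenever }m^k\le n. \tag{5.3}$$

### 5.3. Estimation of the compressibility

The bounds on $D_n$ in part (i) follow from (5.2) and (5.3). The bounds on $\chi_n$ then follow from Theorem 1.2.

In part (ii) we may assume $L\ge2$, because $\chi$ is bounded. Take the largest $k$ with $m^k\le L/2$. All sets of $\mathcal B_k$ have at least $n/L$ elements, so (ii) follows from Theorem 1.3 and (5.3).

For part (iii), let $\xi_j=n(\lambda_j-E)$, and suppose that $\sum_j\delta_{\xi_j}$ converges to a sine process along a subsequence. By (3.5), the number of points in any bounded interval has bounded moments of all orders. The mean density $\rho(E+\xi/n)$ of the $\xi_j$ is bounded below and has Lipschitz constant $O(1/n)$. It therefore converges locally uniformly to the intensity $\rho_*>0$ of the limit.

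Fix $L$ and put $k_L(u)=\int_1^L1_{\{|u|<\ell\}}\,d\ell/\ell$. We apply (ii), with $E_0+1$ in place of $E_0$, at each $E'\in[E,E+1/n]$, and integrate against $n\rho(E')\,dE'$. By (1.7), for large fixed $L$,
$$\mathbb E\sum_{i,j}1_{[0,1]}(\xi_i)\,k_L(\xi_i-\xi_j)-\rho_*^2\int k_L(u)\,du\ \ge\ \rho_*(c\log L-C)-o(1).$$
By uniform integrability, the left-hand side converges to $\rho_*\int_1^L\chi_*(\ell)\,d\ell/\ell$, where $\chi_*(\ell)$ is the quantity (1.8) for the limiting process. The two-level cluster function of either sine process has total mass one, so $\chi_*(\ell)\to0$ as $\ell\to\infty$. The limit is thus $o(\log L)$ as $L\to\infty$, which is a contradiction. ∎

## Appendix A. A weak-type estimate

The following lemma is the unitary form of an estimate of Naboko, which was used for random operators in [1]. We include the proof.

**Lemma A.1.** *Let $S$ be a square matrix with $\|S\|\le1$, let $T_1,T_2$ be matrices of compatible sizes, and let $\Omega$ be diagonal with independent uniform phases. Then, with an absolute constant $C$,*
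$$\mathbb P\big(\|T_1(S-\Omega)^{-1}T_2\|_2>s\big)\le\frac{C\,\|T_1\|_2\|T_2\|_2}s .$$

*Proof.* We may assume $\|T_1\|_2=\|T_2\|_2=1$. The law of $\Omega$ is invariant under multiplication by a scalar phase. So it suffices to fix $\Omega$ and to prove the bound for $T_1(1-zA)^{-1}\Omega^*T_2$, where $A=\Omega^*S$ and $z$ is uniform on the circle. This matrix is a block of
$$F(z)=T^*(1-zA)^{-1}T,\qquad T=(T_1^*,\ \Omega^*T_2).$$
For $|z|<1$, the Hermitian part $\operatorname{Re}F(z)$ is positive semidefinite, so $\|\operatorname{Re}F\|_2\le\operatorname{Tr}\operatorname{Re}F$. The mean of this trace over any circle $|z|=r<1$ is $\operatorname{Tr}T^*T=2$.

As a function with values in the Hilbert space of Hermitian matrices, $\operatorname{Im}F$ is the harmonic conjugate of $\operatorname{Re}F$ that vanishes at $0$. On Hilbert space valued functions, conjugation maps $L^1$ to weak $L^1$ with a constant independent of the space (Kolmogorov's inequality; see [24, Ch. II, §5] for the vector-valued theory). Hence the set of points of the circle $|z|=r$ at which $\|F\|_2>s$ has normalized measure at most $C/s$. Letting $r\uparrow1$ and using Fatou's lemma gives the claim. ∎

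## References

[1] M. Aizenman, A. Elgart, S. Naboko, J. H. Schenker, and G. Stolz. Moment analysis for localization in random Schrödinger operators. *Invent. Math.*, 163:343–413, 2006.

[2] M. Aizenman and S. Warzel. On the ubiquity of the Cauchy distribution in spectral problems. *Probab. Theory Related Fields*, 163:61–87, 2015.

[3] E. Bogomolny and O. Giraud. Eigenfunction entropy and spectral compressibility for critical random matrix ensembles. *Phys. Rev. Lett.*, 106:044101, 2011.

[4] M. Büttiker. Role of quantum coherence in series resistors. *Phys. Rev. B*, 33:3020–3026, 1986.

[5] J. T. Chalker and P. D. Coddington. Percolation, quantum tunnelling and the integer Hall effect. *J. Phys. C*, 21:2665–2679, 1988.

[6] J. T. Chalker, V. E. Kravtsov, and I. V. Lerner. Spectral rigidity and eigenfunction correlations at the Anderson transition. *JETP Lett.*, 64:386–392, 1996.

[7] T. Claeys, T. Neuschel, and M. Venker. Boundaries of sine kernel universality for Gaussian perturbations of Hermitian matrices. *Random Matrices Theory Appl.*, 8(3):1950011, 2019.

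[8] J.-M. Combes, F. Germinet, and A. Klein. Generalized eigenvalue-counting estimates for the Anderson model. *J. Stat. Phys.*, 135:201–216, 2009.

[9] P. B. Denton, S. J. Parke, T. Tao, and X. Zhang. Eigenvectors from eigenvalues: a survey of a basic identity in linear algebra. *Bull. Amer. Math. Soc.*, 59:31–58, 2022.

[10] R. Drogin. Localization of one-dimensional random band matrices. arXiv:2508.05802, 2025.

[11] F. Evers and A. D. Mirlin. Anderson transitions. *Rev. Mod. Phys.*, 80:1355–1417, 2008.

[12] J. Fan, F. Yang, and J. Yin. Localization lengths of power-law random band matrices. arXiv:2604.12248, 2026.

[13] J. Fan and G. Zou. Poisson statistics of one-dimensional random band matrices. arXiv:2609.23389, 2026.

[14] P. Ghosal and G. Remy. Quantum unique ergodicity and the critical crossover for 1-d Gaussian band matrices. arXiv:2611.15085, 2026.

[15] M. Hochman and P. Shmerkin. Local entropy averages and projections of fractal measures. *Ann. of Math.*, 175:1001–1059, 2012.

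[16] B. Landon, P. Sosoe, and H.-T. Yau. Fixed energy universality of Dyson Brownian motion. *Adv. Math.*, 346:1137–1332, 2019.

[17] L. S. Levitov. Delocalization of vibrational modes caused by electric dipole interaction. *Phys. Rev. Lett.*, 64:547–550, 1990.

[18] P. Lloyd. Exactly solvable model of electronic states in a three-dimensional disordered Hamiltonian: non-existence of localized states. *J. Phys. C*, 2:1717–1725, 1969.

[19] N. Minami. Local fluctuation of the spectrum of a multidimensional Anderson tight binding model. *Comm. Math. Phys.*, 177:709–725, 1996.

[20] A. D. Mirlin, Y. V. Fyodorov, F.-M. Dittes, J. Quezada, and T. H. Seligman. Transition from localized to extended eigenstates in the ensemble of power-law random banded matrices. *Phys. Rev. E*, 54:3221–3230, 1996.

[21] B. Simon and T. Wolff. Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians. *Comm. Pure Appl. Math.*, 39:75–90, 1986.

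[22] P. von Soosten and S. Warzel. The phase transition in the ultrametric ensemble and local stability of Dyson Brownian motion. *Electron. J. Probab.*, 23:Paper No. 70, 2018.

[23] P. von Soosten and S. Warzel. Non-ergodic delocalization in the Rosenzweig–Porter model. *Lett. Math. Phys.*, 109:905–922, 2019.

[24] E. M. Stein. *Singular Integrals and Differentiability Properties of Functions*. Princeton University Press, 1970.

[25] D. J. Thouless. A relation between the density of states and range of localization for one dimensional random systems. *J. Phys. C*, 5:77–81, 1972.

[26] H.-T. Yau and J. Yin. Delocalization of one-dimensional random band matrices. arXiv:2501.01718, 2025.
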